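\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Sb}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\s}{\boldsymbol s}
\newcommand{\n}{\boldsymbol n}
\newcommand{\Gd}{\Gamma_{\rm D}}
\newcommand{\Gn}{\Gamma_{\rm N}}
\newcommand{\Gf}{\Gamma_{\rm F}}
\newcommand{\Ul}{\mathcal U}
\newcommand{\Vl}{\mathcal V}
\newcommand{\Wl}{\mathcal W}
\newcommand{\nn}{\nabla}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\scal}{\langle}{\rangle}
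\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\supp}{supp}

\title[Navier-Stokes with outflows, without stabilization]{Variational resolution of incompressible Navier-Stokes with outflows, without stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Weighted Inertia-Dissipation-Energy (WIDE) approach to incompressible flow needs no stabilization when the power-law index is $r\ge2$. In any dimension $d\ge2$, on Lipschitz domains with inlets, walls and outlets, and for large data, minimizers of the unstabilized functional converge along subsequences to global Leray-Hopf solutions satisfying the natural boundary conditions. This answers a question of Ortiz, Schmidt \& Stefanelli and of Bathory \& Stefanelli. For shear-thinning fluids a vanishing Newtonian viscosity suffices. We then reach every $r>2d/(d+2)$ in the absence of free outlets and every $r>2(d+1)/(d+2)$ in their presence, locally in time if the outlets carry nonzero data. The energy estimate comes from the scaling symmetry of the Euler equations. The nonlinear stress is identified by Fourier multipliers.
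\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation of the system
\begin{equation}\label{NS}
\di v=0,\qquad \partial_tv+(\nn v)v-\di\Sb(\D v)+\nn p=f
\end{equation}
by minimizers of functionals on entire trajectories. The fluid fills a bounded domain $\Omega\subset\R^d$, $\D v$ is the symmetric part of $\nn v$, and $\Sb$ has growth of order $r-1$. The boundary consists of a Dirichlet part $\Gd$, walls $\Gn$, and free outlets $\Gf=\Gf^0\cup\dots\cup\Gf^n$. Trajectories are only required to satisfy
\begin{equation}\label{constr}
\di v=0,\qquad v|_{\Gd}=v_{\rm D},\qquad v|_{\Gn}\cdot\n=0,\qquad\int_{\Gf^i}v\cdot\n=F_i .
\end{equation}
Let $W$ and $W_{\rm N}$ be potentials of $\Sb$ and of the wall friction $\s$. The \emph{unstabilized WIDE functional} is
\begin{equation}\label{I0}
\int_0^\infty e^{-t/\eps}\Big(\int_\Omega\Big(\frac\eps2|\partial_tv+B(v,v)|^2+W(\D v)-f\cdot v\Big)+\int_{\Gn}W_{\rm N}(v)\Big)\dd t,
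\end{equation}
where
\[
B(v,u)\coloneqq(\nn v)u-\vartheta(\nn v)^Tu,\qquad\vartheta\in\{0,1\}.
\]
For $\vartheta=0$ the inertial term is the usual material derivative. For $\vartheta=1$ and $d=3$ we have $B(v,v)=\rot v\times v$, which is the form suited to outlets. As $\eps\to0_+$, the Euler-Lagrange equations formally turn into \eqref{NS} with the natural boundary conditions
\begin{equation}\label{nat}
(\T\n+\s(v))_\tau=0\ \text{ on }\Gn,\qquad \T\n-\tfrac12|v|^2\n=c_i\n\ \text{ on }\Gf^i .
\end{equation}
Here $\T=-p\I+\Sb(\D v)$, the subscript $\tau$ denotes the tangential part, and the $c_i$ depend on time only.

Variational elliptic regularizations of this kind go back to Ilmanen \cite{Ilm} and De~Giorgi \cite{DG}, see also Serra \& Tilli \cite{ST}. For fluids, the three convergence results known to us all add a stabilizing term to \eqref{I0}.

Ortiz, Schmidt \& Stefanelli \cite{OSS} treat Newtonian fluids with no-slip conditions. They add $\frac{\eps\sigma}2|(\nn v)v|^2$ with $\sigma>1/8$ and pose the case $\sigma=0$ as an open problem. Bathory \& Stefanelli \cite{BS} introduce the setting \eqref{constr}--\eqref{nat}. They prove convergence for $d=3$ and $r\ge11/5$, with a remark on the linear case, after adding a sufficiently large quartic term and a term of still higher order. They leave open both the removal of these terms and the range $6/5<r<11/5$. Lienstromberg, Schiffer \& Schubert \cite{LSS} reach all $r>2d/(d+2)$ on the torus by an elliptic-parabolic Lipschitz truncation, again with a large quartic term. They expect a stabilizer to be necessary for small exponents, including the Newtonian case in three dimensions.

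We prove that no stabilization is needed for any $r\ge2$, with all the boundary conditions of \cite{BS} and in every dimension. In particular, the problem posed in \cite{OSS} has a positive answer. For $r<2$ we obtain convergence, with boundary conditions, after adding only a quadratic term $\frac{\delta_\eps}2|\D v|^2$ and its analogue on the walls, where $\eps\ll\delta_\eps\ll1$. For $d=3$ this covers $r>8/5$ with free outlets and $r>6/5$ without them. The limits satisfy the energy inequality in its strong form. We do not know whether the quadratic term can also be removed when $r<2$.

Section~\ref{sec:phy} explains the two ideas behind the proof. The assumptions are listed in Section~\ref{sec:tech}. Theorem~\ref{Tex} is stated and discussed in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.

\section{Physical motivation}\label{sec:phy}

\subsection{The role of the stabilization}
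Let the boundary data and $f$ vanish. Write $w=\partial_tv+B(v,v)$ and let $\Psi(v)$ be the sum of the two dissipation potentials in \eqref{I0}. The estimates in \cite{OSS,BS,LSS} come from varying the amplitude of the minimizer. This produces the term
\[
\eps\,w\cdot(\partial_tv+2B(v,v))=\eps|\partial_tv+\tfrac32B(v,v)|^2-\tfrac\eps4|B(v,v)|^2,
\]
whose negative part has to be absorbed by the stabilizer. Without a stabilizer this variation is not even known to be admissible, since only the sum $\partial_tv+B(v,v)$ is known to be square integrable.

\subsection{The scaling symmetry}
The map $v(t,x)\mapsto\lambda v(\lambda t,x)$ is a symmetry of the Euler equations and multiplies $w$ by $\lambda^2$. We use its time-dependent version
\[
v(t)\mapsto\theta'(t)\,v(\theta(t)),\qquad w\mapsto(\theta')^2\,w\circ\theta+\theta''\,v\circ\theta .
\]
In words, the same streamline patterns are traversed at a different speed. The two parts of $w$ are never separated, and minimality gives
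\begin{align*}
\tfrac12\norm{v(T)}_2^2&+\int_0^\infty\omega\big(\tfrac{3\eps}2\norm{w}_2^2+\scal{\Psi'(v),v}-\Psi(v)\big)\\
&+\int_0^\infty\tw\big(\tfrac\eps2\norm w_2^2+\Psi(v)\big)=\tfrac12\norm{v(0)}_2^2
\end{align*}
for two nonnegative weights $\omega,\tw$ that approximate $\one_{(0,T)}$. If $\Psi$ is convex and minimal at $\Psi(0)=0$, every term is nonnegative. Reparametrizations of time are the basic tool of \cite{ST} for wave equations. The point here is to couple them with the amplitude factor $\theta'$.

\subsection{The nonlinear stress}
Since $\partial_tv$ is not controlled separately, the minimizer cannot be used as a test function to identify the limit of $\Sb(\D v_\eps)$, even for $r\ge11/5$. We use instead a local compactness result, Proposition~\ref{Pcc}. Its parabolic counterpart is due to Diening, R\r{u}\v{z}i\v{c}ka \& Wolf \cite{DRW}, see also \cite{BDS}, and an elliptic-parabolic version on the torus is in \cite{LSS}. Those proofs use Lipschitz truncation.

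We borrow from that method the intrinsic scaling (cf.\ \cite{KL}) and the use of many truncation levels. However, we cut off stress and strain pointwise and obtain the test function from a linear Stokes-type problem. Combining pointwise modifications with singular integrals is in the spirit of \cite{IS,FM}. See \cite{SX} for related methods for parabolic constraints.

\section{Technical assumptions \& definitions}\label{sec:tech}

We write $\norm\cdot_a$ and $\norm\cdot_{1,a}$ for the norms of $L^a(\Omega)$ and $W^{1,a}(\Omega)$, $(\cdot,\cdot)$ for the $L^2(\Omega)$ pairing, $a'=a/(a-1)$, and $Q_T=(0,T)\times\Omega$. Throughout, $d\ge2$ and
\[
r_0\coloneqq\frac{2d}{d+2},\qquad r_1\coloneqq\frac{2(d+1)}{d+2},\qquad r_*\coloneqq\frac{d+2}d\,r .
\]
Note that $r>r_0$ is equivalent to $r_*>2$, and $r>r_1$ is equivalent to $r_*>r'$.

\subsection{Constitutive assumptions}
\begin{itemize}
\item[$(\rm H_S)$] We have $r>r_0$. The functions $W:\R^{d\times d}_{\rm sym}\to[0,\infty)$ and $W_{\rm N}:\R^d\to[0,\infty)$ are convex and $C^1$, and both lie between $c|\cdot|^r-C$ and $C(1+|\cdot|^r)$ for some $c,C>0$.
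\end{itemize}
We put $\Sb=\partial W$ and $\s=\partial W_{\rm N}$. By convexity, both are bounded by $C(1+|\cdot|^{r-1})$. Define
\[
\Psi(v)\coloneqq\int_\Omega W(\D v)+\int_{\Gn}W_{\rm N}(v),\qquad
\Psi_\eps(v)\coloneqq\Psi(v)+\frac{\delta_\eps}q\Big(\int_\Omega|\D v|^q+\int_{\Gn}|v|^q\Big).
\]
\begin{itemize}
\item[$(\rm H_\delta)$] One of the following holds:
\begin{itemize}
\item[(a)] $r\ge2$ and $\delta_\eps=0$, in which case we set $q\coloneqq r$;
\item[(b)] $q\ge\max(r,2)$, $0<\delta_\eps\le1$, $\delta_\eps\to0$, and $\eps\delta_\eps^{-2/q}\to0$.
\end{itemize}
\end{itemize}
Case (a) is the unstabilized one. The main instance of (b) is $r<2=q$.

\subsection{The domain}
\begin{itemize}
\item[$(\rm H_\Omega)$] $\Omega$ is a bounded connected Lipschitz domain. The relatively open, possibly empty sets $\Gd,\Gn,\Gf^0,\dots,\Gf^n$ are disjoint and cover $\partial\Omega$ up to a null set, and $\Gd\cup\Gn\ne\emptyset$. If $\Gf\ne\emptyset$, then $\vartheta=1$ and $r>r_1$.
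\end{itemize}
For $1<a<\infty$ and $u=0$ on $\Gd$ we then have the Korn-Poincar\'e inequality
\begin{equation}\label{korn}
\norm u_{1,a}\le C\big(\norm{\D u}_a+\norm u_{L^a(\Gn)}\big).
\end{equation}

\subsection{Function spaces}
Fix a finite $m>d$ with $m\ge q$ and $2m'<r_*$. The last condition is automatic for $r\ge2$. Let
\begin{align*}
\Wl&\coloneqq\{\phi\in W^{1,m}(\Omega;\R^d):\ \phi|_{\Gd}=0,\ \phi|_{\Gn}\cdot\n=0\},\\
\Vl&\coloneqq\Big\{\phi\in\Wl:\ \di\phi=0,\ \int_{\Gf^i}\phi\cdot\n=0\text{ for }i=0,\dots,n\Big\}.
\end{align*}
Let $V^a$ and $H$ be the closures of $\Vl$ in $W^{1,a}$ and in $L^2$. The embedding $V^r\subset H$ is compact. Since $m>d$, the Sobolev embeddings give
\begin{equation}\label{bil}
\norm{B(u,\phi)}_2+\norm{B(\phi,u)}_2\le C\norm u_{1,2}\norm\phi_{1,m}.
\end{equation}
The weak form of the convective term is
\[
b(v,\phi)\coloneqq-\int_\Omega v\otimes v:\nn\phi+\int_{\Gf}\big((v\cdot\n)(v\cdot\phi)-\tfrac12|v|^2\phi\cdot\n\big).
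\]
If $v\in W^{1,2}$ is solenoidal and tangential on $\Gn$ and $\phi\in\Vl$, then $b(v,\phi)=(B(v,v),\phi)$. The $W^{1,1}$ trace inequality applied to $|v|^2$ yields
\begin{equation}\label{tr}
\int_{\partial\Omega}|v|^2\le C\norm v_{1,r}\norm v_{r'} .
\end{equation}

\subsection{Nonhomogeneous data}
As in \cite{BS}, the data in \eqref{constr} are given through an extension $g$. The subscript in $C^k_b$ means that all derivatives up to order $k$ are bounded.
\begin{itemize}
\item[$(\rm H_0)$] $g\in C^2_b([0,\infty);W^{1,m})$ satisfies \eqref{constr}, and $\nn g$ is bounded if $r<2$. The initial velocity is $g(0)+u_0$ with $u_0\in H$. The fields $u_0^\eps\in V^q$ converge to $u_0$ in $L^2$, and
\[
\eps\norm{u_0^\eps}_{1,q}^q+\eps^2\norm{B(u_0^\eps,u_0^\eps)}_2^2\le C .
\]
\item[$(\rm H_f)$] The forces $f_\eps\in C^1_b([0,\infty);L^2)$ satisfy $f_\eps\to f$ and $\eps\partial_tf_\eps\to0$ in $L^{r'}_{\rm loc}([0,\infty);L^2)$, and
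\[
\sup_{\eps,\,t}\int_t^{t+1}\big(\norm{f_\eps}_2^{r'}+\norm{\eps\partial_tf_\eps}_2^{r'}\big)<\infty .
\]
\end{itemize}
Every $u_0\in H$ has such approximations, since $\Vl$ is dense in $H$. If $f\in C^1_b([0,\infty);L^2)$, one can take $f_\eps=f$. Any $f$ with $\sup_t\int_t^{t+1}\norm f_2^{r'}<\infty$ is covered by mollifying it in time at scale $\eps$.

For $0<\eps\le1$, let $\Ul^\eps$ be the set of all $v=g+u$ with
\[
u\in L^q_{\rm loc}([0,\infty);V^q),\qquad\partial_tv+B(v,v)\in L^2_{\rm loc}([0,\infty);L^2),\qquad u(0)=u_0^\eps .
\]
Since $q\ge2$, both $B(v,v)$ and $\partial_tv$ lie in $L^1(Q_T)$, so the initial condition is meaningful. On $\Ul^\eps$ we minimize
\[
I_\eps(v)\coloneqq\int_0^\infty e^{-t/\eps}\Big(\frac\eps2\norm{\partial_tv+B(v,v)}_2^2+\Psi_\eps(v)-(f_\eps,v)\Big)\dd t .
\]

\section{Main result: variational resolution without stabilization}\label{sec:main}

\begin{theorem}\label{Tex}
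Assume $(\rm H_S)$, $(\rm H_\delta)$, $(\rm H_\Omega)$, $(\rm H_0)$, and $(\rm H_f)$. Then $I_\eps$ attains its minimum in $\Ul^\eps$ for every $\eps\in(0,1]$. There is $T_*\in(0,\infty]$, depending only on the data, with
\[
T_*=\infty\qquad\text{if } r\ge2,\ \text{ or if } g=0\text{ on }\Gf\ \text{(in particular if $\Gf=\emptyset$)},
\]
for which the following holds.

Every sequence of minimizers $v_\eps$ with $\eps\to0_+$ has a subsequence and a limit $v=g+u$ such that $u(0)=u_0$ and, for all $T<T_*$, we have $u\in C_w([0,T];H)\cap L^r(0,T;V^r)$ and
\begin{equation}\label{conv}
\begin{aligned}
v_\eps&\wc v&&\text{in }L^r(0,T;W^{1,r}),\qquad& v_\eps(T)&\wc v(T)&&\text{in }L^2(\Omega),\\
v_\eps&\to v&&\text{in }L^a(Q_T)\text{ for }a<r_*,& \Sb(\D v_\eps)&\wc\Sb(\D v)&&\text{in }L^{r'}(Q_T).
\end{aligned}
\end{equation}

The limit solves \eqref{NS}, \eqref{constr}, \eqref{nat} in the following sense. With $\bar r=\min(r',r_*/2)$, there exist a weakly continuous $P:[0,T_*)\to L^{\bar r}(\Omega)$ and continuous $C_i:[0,T_*)\to\R$ such that
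\begin{equation}\label{weak}
\begin{aligned}
(v(t)-v(0),\phi)&+\int_0^t\big(b(v,\phi)+\scal{\Psi'(v),\phi}-(f,\phi)\big)\\
&=(P(t),\di\phi)+\sum_{i=0}^nC_i(t)\int_{\Gf^i}\phi\cdot\n
\end{aligned}
\end{equation}
for all $\phi\in\Wl$ and $t<T_*$. Here $\scal{\Psi'(v),\phi}=\int_\Omega\Sb(\D v):\D\phi+\int_{\Gn}\s(v)\cdot\phi$.

Finally, for $t_1=0$ and for almost every $t_1\in(0,T_*)$, and for all $t_2\in(t_1,T_*)$,
\begin{equation}\label{EI}
\begin{aligned}
\tfrac12\norm{u(t_2)}_2^2&+\int_{t_1}^{t_2}\scal{\Psi'(v),u}\\
&\le\tfrac12\norm{u(t_1)}_2^2+\int_{t_1}^{t_2}\big((f-\partial_tg-B(g,g),u)+b(u,g)\big).
\end{aligned}
\end{equation}
\end{theorem}

We add some comments.

(i) Take $\Gd=\partial\Omega$, $g=f=0$, $\vartheta=0$, $W(A)=\nu|A|^2$, and $\delta_\eps=0$. Then $I_\eps/\eps$ is the functional of \cite{OSS} with $\sigma=0$, the approximation of the initial datum is the one used there, and \eqref{EI} is Leray's strong energy inequality.

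(ii) The constitutive laws of \cite{BS} satisfy $(\rm H_S)$ with the exponent $\max(r,2)$. Hence all of them are covered, globally in time, with $\delta_\eps=0$. Our data need not decay in time. On the other hand, we ask for more regularity of $g$ than \cite{BS}, and a rough force is mollified in the functional.

(iii) Case (b) of $(\rm H_\delta)$ includes $q=4$ and $\delta_\eps=\sigma\eps$ for every $\sigma\in(0,1]$ and every admissible $r$. No lower bound on $\sigma$ is needed.

(iv) The pressure is $p=\partial_tP$, and $c_i=C_i'$. The conditions \eqref{nat} also hold in a time-averaged trace sense, see Section~\ref{sec:bc}.

(v) The exponents are the natural ones. The condition $r>r_0$ is that of the general theory of weak solutions \cite{DRW}. For $r<r_1$ the energy does not control the term $|v|^2$ in \eqref{nat}. Indeed, consider a field of amplitude $\ell^{-d/2}$, concentrated at scale $\ell$ at a flat outlet, which lasts for a time $\ell^{r(d+2)/2-d}$. It is bounded in $L^\infty L^2\cap L^rW^{1,r}$ as $\ell\to0$, whereas $\iint_{\Gf}|v|^2\sim\ell^{(r-r_1)(d+2)/2}$.

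(vi) Two questions remain open, both for $r<2$. The first is whether $\delta_\eps=0$ is allowed. In that case the functional does not control $B(v,\phi)$ in $L^2$, and we cannot derive the Euler-Lagrange equation. The second is whether $T_*=\infty$ when $g\ne0$ on $\Gf$. Here the obstacle is the boundary term of $b(u,g)$ in \eqref{EI}, which belongs to the limit problem itself.

\section{Proof of the main result}\label{sec:proof}

Constants $C$ do not depend on $\eps$. The symbol $\kappa_\eps$ denotes positive numbers that depend only on $\eps$ and the data and tend to zero with $\eps$. For $v=g+u\in\Ul^\eps$ we write
\begin{gather*}
w=\partial_tv+B(v,v),\qquad z=\partial_tu+B(u,u),\\
E=\tfrac12\norm u_2^2,\qquad\Lambda=\tfrac\eps2\norm w_2^2+\Psi_\eps(v).
\end{gather*}
Then
\[
w=z+R_0+R_1,\qquad R_0\coloneqq\partial_tg+B(g,g),\qquad R_1\coloneqq B(u,g)+B(g,u).
\]
By \eqref{bil}, $\norm{R_0}_2+\norm{R_1}_2\le C(1+\norm u_{1,2})$. From \eqref{korn} and $(\rm H_\delta)$ we get
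\begin{equation}\label{K1}
\norm u_{1,r}^r+\delta_\eps\norm u_{1,q}^q\le C(1+\Lambda),\qquad\eps(1+\norm u_{1,2}^2)\le\kappa_\eps(1+\Lambda).
\end{equation}
Together with H\"older's inequality, this gives
\begin{equation}\label{K2}
\begin{gathered}
\eps\norm w_2(1+\norm u_{1,2})\le\kappa_\eps(1+\Lambda),\qquad|\scal{\Psi_\eps'(v),\phi}|\le C(1+\Lambda)^{1/q'}\norm\phi_{1,m},\\
|\scal{\Psi_\eps'(v)-\Psi'(v),\phi}|\le\kappa_\eps(1+\Lambda)^{1/q'}\norm\phi_{1,m}.
\end{gathered}
\end{equation}
For fixed $\eps$, in both cases of $(\rm H_\delta)$, the quantity $1+\Lambda$ controls $\norm w_2^2+\norm z_2^2+\norm u_{1,q}^q$.

\subsection{Existence of minima}

\begin{lemma}\label{Lchain}
If $v\in\Ul^\eps$, then $u(t)\in H$ for every $t$, and $E(t)=E(0)+\int_0^t(z,u)$. Moreover, $(R_1,u)=-b(u,g)$ for almost every $t$.
\end{lemma}

\begin{proof}
We have $u\in W^{1,1}(Q_T)$ and $z\in L^2(Q_T)$. Put $y=\frac12|u|^2$ and $\beta_j(y)=jy/(j+y)$. As a function of $u$, $\beta_j(y)$ is $C^1$ with bounded gradient. Hence
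\[
\partial_t\beta_j(y)=\beta_j'(y)\,u\cdot z-(1-\vartheta)\,u\cdot\nn\beta_j(y).
\]
If $\vartheta=0$, then $\Gf=\emptyset$ and $u\cdot\n=0$ on $\partial\Omega$, so the last term has zero integral over $\Omega$. Integrating over $Q_t$ and letting $j\to\infty$ gives the formula for $E$. Thus $u$ is locally bounded in $L^2$ and continuous in $L^1$, hence weakly continuous with values in $H$.

For the last claim, write
\[
R_1\cdot u=g\cdot\nn y-\vartheta\,g\cdot(\nn u)u+(1-\vartheta)\,u\cdot(\nn g)u
\]
and integrate the first two terms by parts. The boundary terms vanish on $\Gd\cup\Gn$.
\end{proof}

\begin{lemma}\label{Lex}
The functional $I_\eps$ has a minimizer in $\Ul^\eps$, and every minimizer satisfies
\begin{equation}\label{min}
\int_0^\infty e^{-t/\eps}\Lambda\le C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{K1} and Young's inequality,
\[
\Lambda-(f_\eps,v)\ge\tfrac12\Lambda-C(1+\norm{f_\eps}_2^{r'}).
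\]
By $(\rm H_0)$ and $(\rm H_f)$, $I_\eps(g+u_0^\eps)\le C$ and $\int_0^\infty e^{-t/\eps}\norm{f_\eps}_2^{r'}\le C$. So \eqref{min} holds for minimizers, and along a minimizing sequence $v_k$.

For each $T$, the sequence $v_k$ is bounded in $L^q(0,T;W^{1,q})$, $w_k$ in $L^2(Q_T)$, and $\partial_tv_k$ in $L^1(Q_T)$. By the Aubin-Lions-Simon lemma \cite[Corollary~4]{Sim}, a subsequence converges to some $v$ strongly in $L^2(Q_T)$ and weakly in $L^q(0,T;W^{1,q})$, for all $T$. Hence $B(v_k,v_k)\wc B(v,v)$ in $L^1(Q_T)$. It follows that $w_k\wc w$ in $L^2(Q_T)$ and $\partial_tv_k\wc\partial_tv$ in $L^1(Q_T)$, so $v\in\Ul^\eps$.

The integrand $\Lambda-(f_\eps,v)$ is convex and continuous in $(w,v)$, and for fixed $\eps$ it is bounded below by a constant. Lower semicontinuity on $(0,T)$, followed by $T\to\infty$, shows that $v$ is a minimizer.
\end{proof}

\subsection{Euler-Lagrange equations}

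We use two kinds of variations. The second is the scaling variation of Section~\ref{sec:phy}, applied to $u=v-g$.

\begin{lemma}\label{LEL}
Let $v$ be a minimizer. For all $\phi\in W^{1,\infty}(0,\infty;\Vl)$ with $\phi(0)=0$,
\begin{equation}\label{EL1}
\int_0^\infty e^{-t/\eps}\Big(\eps\big(w,\partial_t\phi+B(v,\phi)+B(\phi,v)\big)+\scal{\Psi_\eps'(v),\phi}-(f_\eps,\phi)\Big)=0 .
\end{equation}
Let $\rho$ be Lipschitz with compact support in $[0,\infty)$ and $\rho(0)=0$, and put $\Xi(t)=\int_0^t\rho$. Then
\begin{equation}\label{EL2}
\int_0^\infty e^{-t/\eps}\Big(\eps\rho'\,(w,u)+\rho\,M+\frac\Xi\eps\,N\Big)=0,
\end{equation}
where
\begin{align*}
M&\coloneqq\tfrac{3\eps}2\norm w_2^2+\scal{\Psi_\eps'(v),u}-\Psi_\eps(v)-\eps(w,2R_0+R_1),\\
N&\coloneqq\Lambda-(\tilde f_\eps,u)-\eps^2(w,R_2)-\eps\scal{\Psi_\eps'(v),\partial_tg},\\
\tilde f_\eps&\coloneqq f_\eps-\eps\partial_tf_\eps,\qquad R_2\coloneqq\partial_tR_0+B(u,\partial_tg)+B(\partial_tg,u).
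\end{align*}
\end{lemma}

\begin{proof}
Replacing $v$ by $v+\lambda\phi$ changes $w$ by
\[
\lambda\big(\partial_t\phi+B(v,\phi)+B(\phi,v)\big)+\lambda^2B(\phi,\phi).
\]
By \eqref{bil} and \eqref{min}, this is square integrable with the weight $e^{-t/\eps}$. Hence $v+\lambda\phi\in\Ul^\eps$, and differentiation at $\lambda=0$ gives \eqref{EL1}.

For small $|\lambda|$, the map $\sigma(t)=t-\lambda\Xi(t)$ is a $C^{1,1}$ diffeomorphism of $[0,\infty)$ with $\sigma'=1-\lambda\rho$ and $\sigma'(0)=1$. Define $v^\lambda=g+u^\lambda$ by
\[
u^\lambda(\sigma(t))=u(t)/\sigma'(t).
\]
Then $u^\lambda(0)=u_0^\eps$. The terms $\partial_tu$ and $B(u,u)$ both acquire the factor $(\sigma')^{-2}$, so that
\[
w^\lambda\circ\sigma=\frac z{(\sigma')^2}+\frac{\lambda\rho'u}{(\sigma')^3}+R_0\circ\sigma+\frac{B(u,g\circ\sigma)+B(g\circ\sigma,u)}{\sigma'} .
\]
Thus $v^\lambda\in\Ul^\eps$. A change of variables shows that, up to a constant independent of $\lambda$,
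\begin{align*}
I_\eps(v^\lambda)&=\int_0^\infty e^{-\sigma/\eps}\sigma'\Big(\frac\eps2\norm{w^\lambda\circ\sigma}_2^2+\Psi_\eps\Big(g\circ\sigma+\frac u{\sigma'}\Big)\Big)\\
&\quad-\int_0^\infty e^{-\sigma/\eps}(f_\eps\circ\sigma,u).
\end{align*}
Here $\lambda$ does not enter the argument of $u$ or $z$. As $\Xi,\rho,\rho'$ are bounded, the $\lambda$-derivatives of the integrands are dominated by $C_\eps e^{-t/\eps}(1+\Lambda)$. At $\lambda=0$,
\begin{align*}
\partial_\lambda(e^{-\sigma/\eps}\sigma')&=e^{-t/\eps}(\Xi/\eps-\rho),\\
\partial_\lambda(w^\lambda\circ\sigma)&=\rho\,(2w-2R_0-R_1)+\rho'u-\Xi R_2,\\
\partial_\lambda(g\circ\sigma+u/\sigma')&=\rho u-\Xi\,\partial_tg,\\
\partial_\lambda(e^{-\sigma/\eps}f_\eps\circ\sigma)&=e^{-t/\eps}\,\Xi\,\tilde f_\eps/\eps .
\end{align*}
Collecting the coefficients of $\rho'$, $\rho$, and $\Xi$ gives \eqref{EL2}.
\end{proof}

\subsection{A priori estimates}

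For $0\le t_1<t_2$ we choose, as in the amplitude variation of \cite{BS},
\begin{equation}\label{rho}
\rho(t)=\frac1\eps\int_0^te^{\tau/\eps}\one_{(t_1,t_2)}(\tau)\dd\tau,
\end{equation}
and we put
\[
\omega\coloneqq e^{-t/\eps}\rho,\qquad\tw\coloneqq\eps^{-1}e^{-t/\eps}\,\Xi .
\]
With the kernel $K_\eps(t)=\eps^{-1}e^{-t/\eps}\one_{t>0}$ we have $\omega=K_\eps*\one_{(t_1,t_2)}$ and $\tw=K_\eps*\omega$. Hence both weights take values in $[0,1]$, have integral $t_2-t_1$, and increase with the interval $(t_1,t_2)$. As $\eps\to0_+$, they tend to $\one_{(t_1,t_2)}$ almost everywhere, and uniformly on $[t',t_2]$ for each $t'>t_1$. Moreover,
\begin{equation}\label{tail}
\omega(t),\ \tw(t)\le(1+y)e^{-y}\qquad\text{for }y=(t-t_2)/\eps>0 .
\end{equation}

Let $\omega_T,\tw_T$ be the weights for $(t_1,t_2)=(0,T)$. In this case $\rho=e^y-1$ and $\Xi/\eps\ge e^y-1-y$, where $y=\min(t,T)/\eps$. Since $e^y\ge2y$, we obtain
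\begin{equation}\label{wts}
\one_{(0,T)}\le\omega_T+e^{-t/\eps},\qquad\omega_T\le2\tw_T+e^{-t/\eps}.
\end{equation}
Finally, convexity gives
\[
\Pi\coloneqq\scal{\Psi_\eps'(v),u}-\Psi_\eps(v)+\Psi_\eps(g)\ge0 .
\]

\begin{lemma}\label{Luni}
Let $\eps$ be sufficiently small and let $v$ be a minimizer. For all $0\le t_1<t_2$,
\begin{equation}\label{Eeps}
\begin{aligned}
E(t_2)&+\int_0^\infty(\omega\Pi+\tw\Lambda)\le E(t_1)+\int_{t_1}^{t_2}\big(b(u,g)-(R_0,u)\big)\\
&+\int_0^\infty\big(\omega\Psi_\eps(g)+\tw\,(\tilde f_\eps,u)\big)+\kappa_\eps\int_0^\infty(\omega+\tw)(1+\Lambda),
\end{aligned}
\end{equation}
and all the integrals are finite. There is $T_*$ as in Theorem~\ref{Tex} such that, for $T<T_*$,
\begin{equation}\label{apr}
\sup_{[0,T]}E+\int_0^T\Lambda+\int_0^\infty(\omega_T+\tw_T)\Lambda\le C(T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bil} and \eqref{K2},
\begin{equation}\label{MN}
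M\ge\Pi-\Psi_\eps(g)-\kappa_\eps(1+\Lambda),\qquad N\ge\Lambda-(\tilde f_\eps,u)-\kappa_\eps(1+\Lambda).
\end{equation}
In particular, $N\ge\frac12\Lambda-C_\eps$ when $\eps$ is small.

The function \eqref{rho} is bounded but not compactly supported. We therefore apply \eqref{EL2} to $\rho_j=\rho\min(1,(j+1-t)_+)$ and let $j\to\infty$. The first two terms converge by dominated convergence, because $|(w,u)|+|M|\le C_\eps(1+\Lambda)$. In the third term, $\Xi_j$ increases to $\Xi$, which grows at most linearly, and $N$ is bounded below. So monotone convergence applies. We conclude that $\int\tw\Lambda<\infty$ and
\[
\int_{t_1}^{t_2}(w,u)+\int_0^\infty(\omega M+\tw N)=0 .
\]
By Lemma~\ref{Lchain}, $(w,u)=E'+(R_0,u)-b(u,g)$. Inserting this and \eqref{MN} proves \eqref{Eeps}.

Next we claim that
\begin{equation}\label{gron}
|b(u,g)|+|(R_0,u)|\le\tfrac18\Lambda+C(1+E)^\alpha
\end{equation}
for some $\alpha\ge1$, with $\alpha=1$ if $r\ge2$ or if $g=0$ on $\Gf$. The term with $R_0$ is at most $C\norm u_2$.

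If $r\ge2$, then $|b(u,g)|=|(R_1,u)|\le C\norm u_{1,r}\norm u_2$, and \eqref{gron} follows from Young's inequality and \eqref{K1}. If $r<2$, the bulk part of $b(u,g)$ is at most $CE$, since $\nn g$ is bounded. The boundary part vanishes if $g=0$ on $\Gf$. Otherwise $r>r_1$, and by \eqref{tr} and the Gagliardo-Nirenberg inequality the boundary part is at most
\[
C\norm u_{1,r}^{1+\theta}\norm u_2^{1-\theta},\qquad\theta=\frac{d(2-r)}{(d+2)r-2d}.
\]
The condition $r>r_1$ means exactly that $1+\theta<r$, so Young's inequality applies again. This proves \eqref{gron}.

Now take $(t_1,t_2)=(0,T)$ and put $J=\int_0^\infty\tw_T\Lambda$. By \eqref{wts} and \eqref{min},
\begin{equation}\label{J}
\int_0^T\Lambda\le2J+C,\qquad\int_0^\infty\omega_T\Lambda\le2J+C .
\end{equation}
We have $|(\tilde f_\eps,u)|\le\frac18\Lambda+C(1+\norm{\tilde f_\eps}_2^{r'})$. By $(\rm H_f)$ and \eqref{tail}, $\int\tw_T\norm{\tilde f_\eps}_2^{r'}\le C(1+T)$. Hence the right-hand side of \eqref{Eeps} contains $J$ with a total coefficient at most $\frac14+\frac18+3\kappa_\eps\le\frac12$. Since $J$ is finite, it can be absorbed, and
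\[
E(T)+\tfrac12J\le C(1+T)+C\int_0^T(1+E)^\alpha\qquad\text{for all }T>0 .
\]
The function $E$ is continuous. Comparison with the corresponding ordinary differential equation bounds it on compact subsets of an interval $[0,T_*)$ independent of $\eps$, with $T_*=\infty$ if $\alpha=1$. The bound on $J$ and \eqref{J} complete the proof of \eqref{apr}.
\end{proof}

\subsection{Compactness for the nonlinear stress}

The next result is local and independent of the preceding subsections. We write $L_\eps\coloneqq-\partial_t-\eps\partial_t^2$.

\begin{prop}\label{Pcc}
Let $U\subset\R^{1+d}$ be open and bounded, $1<r<\infty$, $\beta>1$, and $0<\eps_j\to0$. Let $\Sb:\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ be continuous and monotone, with $|\Sb(A)|\le C(1+|A|^{r-1})$. Suppose that $\di v_j=0$ and
\begin{gather*}
\D v_j\wc\D v\ \text{ in }L^r(U),\qquad S_j\coloneqq\Sb(\D v_j)\wc\bar S\ \text{ in }L^{r'}(U),\\
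v_j\to v,\quad G_j\to G,\quad k_j\to0\ \text{ in }L^\beta(U),\qquad h_j\to h\ \text{ in }L^1(U).
\end{gather*}
Suppose also that, for all solenoidal $\psi\in C_c^\infty(U;\R^d)$,
\begin{equation}\label{cc0}
\int_U\big(v_j\cdot L_{\eps_j}\psi+(S_j+G_j):\nn\psi+h_j\cdot\psi+\sqrt{\eps_j}\,k_j\cdot\partial_t\psi\big)=0 .
\end{equation}
Then $\bar S=\Sb(\D v)$.
\end{prop}

\begin{proof}
After decreasing $\beta$, we may assume that $\beta<\min(r,r')$ and $\beta'>2(d+1)$. Fix $\zeta\in C_c^\infty(U)$ and put
\[
A_j=\zeta(\D v_j-\D v),\qquad\Sigma_j=\zeta(S_j-\bar S).
\]
In this proof, integrals and norms refer to space-time.

\emph{Step 1: subtracting the limit.} Letting $j\to\infty$ in \eqref{cc0} gives
\[
\int\big(-v\cdot\partial_t\psi+(\bar S+G):\nn\psi+h\cdot\psi\big)=0 .
\]
We mollify this equation in space-time at scale $\eps_j^{1/4}$, denote the mollification by a superscript $(j)$, and subtract it from \eqref{cc0}. Near $\supp\zeta$ we have $\eps_j\partial_t^2v^{(j)}\to0$ in $L^1$. Thus, for large $j$, the solenoidal fields $u_j=v_j-v^{(j)}$ satisfy
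\begin{equation}\label{cc1}
\int\big(u_j\cdot L_{\eps_j}\psi+(S_j-\bar S+G_j'):\nn\psi+h_j'\cdot\psi+\sqrt{\eps_j}\,k_j\cdot\partial_t\psi\big)=0
\end{equation}
for smooth solenoidal $\psi$ supported in $\supp\zeta$. On that set, $u_j$, $G_j'$, and $\zeta\D u_j-A_j$ tend to zero in $L^\beta$, and $h_j'\to0$ in $L^1$.

\emph{Step 2: a linear problem.} Fix $\mu>0$. Let $\chi(\xi)$ be smooth and radial, with $0\le\chi\le1$, $\chi=0$ near $0$, and $\chi=1$ for $|\xi|\ge1$. For $Z\in C_c^\infty(\R^{1+d};\R^{d\times d}_{\rm sym})$ and $\eps\in(0,1]$, define a real solenoidal Schwartz field $\phi$ by
\[
\hat\phi=-\frac{\chi(\xi)}{a(\tau,\xi)}\Big(\I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)i\hat Z\xi,\qquad a(\tau,\xi)=-i\tau+\eps\tau^2+\frac\mu2|\xi|^2 .
\]
Writing $\chi Z$ for the inverse Fourier transform of $\chi\hat Z$, we have
\begin{equation}\label{lin}
L_\eps\phi=-\di(\chi Z-\mu\D\phi-\pi\I),\qquad\hat\pi=\chi\,\frac{\xi\cdot\hat Z\xi}{|\xi|^2}.
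\end{equation}
Define also the skew-symmetric field $\Theta=\Delta^{-1}(\nn\phi-(\nn\phi)^T)$, so that $\di\Theta=\phi$.

We use the Marcinkiewicz multiplier theorem \cite[Corollary~6.2.5]{Gra}. It states that if a symbol $\mathfrak m(y)$ on $\R^{1+d}$ satisfies $|y^\gamma\partial^\gamma\mathfrak m|\le C_0$ for all $\gamma\in\{0,1\}^{1+d}$, then it is an $L^{\beta'}$ multiplier of norm at most $C(d,\beta)C_0$.

We have $|a|\simeq|\tau|+\eps\tau^2+\mu|\xi|^2$ with absolute constants. So repeated application of $\tau\partial_\tau$ and $\xi_i\partial_{\xi_i}$ to $a$ gives functions bounded by $C|a|$. The same property holds for monomials, for $|\xi|^2$, and for $1+\tau^2+|\xi|^2$, while such derivatives of $\chi$ are bounded. By the Leibniz rule, it therefore suffices to bound the symbols themselves on $\supp\chi$. There,
\[
\frac{\mu|\xi|^2+|\tau|+\eps\tau^2}{|a|}\le C,\qquad\frac{\sqrt\eps\,|\tau||\xi|+(1+\tau^2+|\xi|^2)^{1/4}|\xi|}{|a|}\le C_\mu .
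\]
Let $H^{1/2,\beta'}$ be the Bessel potential space on $\R^{1+d}$. We obtain, uniformly in $\eps$,
\begin{equation}\label{mult}
\begin{gathered}
\norm{\mu\nn\phi}_{\beta'}\le C\norm Z_{\beta'},\\
\norm{(\chi Z,\ \pi,\ L_\eps\Theta,\ \sqrt\eps\,\partial_t\phi,\ \sqrt\eps\,\partial_t\Theta)}_{\beta'}+\norm{(\phi,\Theta,\nn\Theta)}_{H^{1/2,\beta'}}\le C_\mu\norm Z_{\beta'} .
\end{gathered}
\end{equation}
The constant in the first line does not depend on $\mu$.

Put $\mathcal T_\eps Z\coloneqq Z-2\mu\D\phi$. By the definition of $\phi$,
\[
a|\hat\phi|^2=\chi\,\hat Z:\overline{\widehat{\D\phi}},\qquad|\widehat{\D\phi}|^2=\tfrac12|\xi|^2|\hat\phi|^2 .
\]
Taking real parts gives $\mu|\widehat{\D\phi}|^2\le\operatorname{Re}\big(\hat Z:\overline{\widehat{\D\phi}}\big)$. Consequently
\begin{equation}\label{T}
\norm{\mathcal T_\eps Z}_2\le\norm Z_2,\qquad\norm{\mathcal T_\eps Z}_{\beta'}\le K\norm Z_{\beta'},
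\end{equation}
with $K$ independent of $\eps$ and $\mu$. We extend $\mathcal T_\eps$ by density.

\emph{Step 3: testing the equation.} Let $X_j=\Sigma_j-\mu A_j$ and $Y_j=\Sigma_j+\mu A_j$. We claim that
\begin{equation}\label{XY}
\sup_{\norm Z_{\beta'}\le1}\Big|\int\big(Y_j:Z-X_j:\mathcal T_{\eps_j}Z\big)\Big|\to0\qquad\text{as }j\to\infty .
\end{equation}
By density it suffices to consider an arbitrary sequence $Z_j\in C_c^\infty$ with $\norm{Z_j}_{\beta'}\le1$. Let $\phi_j,\Theta_j,\pi_j$ be the fields of Step 2 for $Z=Z_j$ and $\eps=\eps_j$. Since $\beta'>2(d+1)$, the sequences $\phi_j,\Theta_j,\nn\Theta_j$ are precompact in $C(\supp\zeta)$ by \eqref{mult} and the Sobolev embedding.

We test \eqref{cc1} with
\[
\psi_j=\di(\zeta\Theta_j)=\zeta\phi_j+\Theta_j\nn\zeta,
\]
which is solenoidal because $\Theta_j$ is skew-symmetric. By \eqref{mult}, $\psi_j$ is bounded in $L^\infty$, and $\nn\psi_j$ and $\sqrt{\eps_j}\,\partial_t\psi_j$ are bounded in $L^{\beta'}$. So the terms with $G_j'$, $h_j'$, and $k_j$ tend to zero. The sequence $\nn\psi_j-\zeta\nn\phi_j$ is precompact in $C(\supp\zeta)$ and $S_j-\bar S\wc0$. Hence
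\[
\int(S_j-\bar S):\nn\psi_j=\int\Sigma_j:\D\phi_j+o(1).
\]
Again by \eqref{mult}, $L_{\eps_j}\psi_j-\zeta L_{\eps_j}\phi_j$ is bounded in $L^{\beta'}$. Using \eqref{lin}, $u_j\to0$ in $L^\beta$, and $\di u_j=0$, we find
\begin{align*}
\int u_j\cdot L_{\eps_j}\psi_j&=\int\D(\zeta u_j):(\chi Z_j-\mu\D\phi_j-\pi_j\I)+o(1)\\
&=\int\zeta\D u_j:(\chi Z_j-\mu\D\phi_j)+o(1).
\end{align*}
The field $Z_j-\chi Z_j$ is the spatial convolution of $Z_j$ with a fixed Schwartz function. An integration by parts therefore shows that $\int\zeta\D u_j:(Z_j-\chi Z_j)\to0$. Altogether,
\[
\int\big(A_j:Z_j+X_j:\D\phi_j\big)\to0 .
\]
Multiplied by $2\mu$, this is \eqref{XY}.

\emph{Step 4: truncation.} The functions $e_j=|A_j|^r+|\Sigma_j|^{r'}$ are bounded in $L^1$. For $\lambda\ge1$ put
\[
O=O_{j,\lambda}=\{e_j\le\lambda\},\qquad\mu=\lambda^{1/r'-1/r}.
\]
For fixed $\lambda$, the fields $Z=Y_j\one_O$ are uniformly bounded and supported in $\supp\zeta$. By \eqref{XY} and \eqref{T},
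\[
\norm{Y_j\one_O}_2^2\le\norm{X_j\one_O}_2\norm{Y_j\one_O}_2+K\norm{X_j\one_{O^c}}_\beta\norm{Y_j\one_O}_{\beta'}+o(1).
\]
Since $|Y_j|^2-|X_j|^2=4\mu\,\Sigma_j:A_j$, it follows that
\[
2\mu\int_O\Sigma_j:A_j\le K\norm{X_j\one_{O^c}}_\beta\norm{Y_j\one_O}_{\beta'}+o(1).
\]

Let $y=e_j/\lambda$ and $\nu=\min(1/r,1/r')$. The choice of $\mu$ gives
\[
|Y_j|\le2\lambda^{1/r'}y^\nu\ \text{ on }O,\qquad|X_j|\le2\lambda^{1/r'}y^{1-\nu}\ \text{ on }O^c,\qquad\lambda^{2/r'}/\mu=\lambda .
\]
Because $\beta<\min(r,r')$, the number $\gamma=\min\big(\nu\beta'-1,\,1-(1-\nu)\beta\big)$ is positive. By Young's inequality,
\begin{align*}
\int_O\Sigma_j:A_j&\le2K\lambda\Big(\int_Oy^{\nu\beta'}+\int_{O^c}y^{(1-\nu)\beta}\Big)+o(1)\\
&\le2K\int e_j\min\Big(\frac{e_j}\lambda,\frac\lambda{e_j}\Big)^\gamma+o(1).
\end{align*}
The sum of the last minimum, raised to the power $\gamma$, over all dyadic $\lambda$ is bounded by a constant depending only on $\gamma$. Hence, for any positive integer $l$, the weights $\theta_j=\frac1l\sum_{k=l+1}^{2l}\one_{O_{j,2^k}}$ satisfy
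\begin{equation}\label{bite}
\limsup_{j\to\infty}\int\theta_j\,\Sigma_j:A_j\le\frac Cl,\qquad0\le\theta_j\le1,\qquad|\{\theta_j\ne1\}|\le C2^{-l}.
\end{equation}

\emph{Step 5: Minty's argument.} Let $A\in L^r(U;\R^{d\times d}_{\rm sym})$. By monotonicity,
\[
0\le\int\theta_j\zeta^2(S_j-\Sb(A)):(\D v_j-A)=\int\theta_j\,\Sigma_j:A_j+\int\theta_j\zeta^2\Phi_j,
\]
where
\[
\Phi_j=(S_j-\bar S):(\D v-A)+(\bar S-\Sb(A)):(\D v_j-A).
\]
The sequence $\Phi_j$ is equi-integrable and converges weakly in $L^1$ to $(\bar S-\Sb(A)):(\D v-A)$. Letting first $j\to\infty$ and then $l\to\infty$, we deduce from \eqref{bite} that
\[
\int\zeta^2(\bar S-\Sb(A)):(\D v-A)\ge0 .
\]
Choose $A=\D v-tA'$ with $A'$ bounded, divide by $t>0$, and let $t\to0_+$. This gives $\zeta^2\bar S=\zeta^2\Sb(\D v)$. Since $\zeta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Passage to the limit as $\eps\to0_+$}

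Let $v_\eps=g+u_\eps$ be minimizers, and attach the index $\eps$ to the quantities built from them. Let $T<T_*$. Subsequences are chosen by a diagonal argument in $T$ and are not relabeled.

\emph{Compactness.} By \eqref{apr} and \eqref{K1}, $u_\eps$ is bounded in $L^\infty(0,T;H)\cap L^r(0,T;V^r)$. By the Gagliardo-Nirenberg inequality it is then bounded in $L^{r_*}(Q_T)$. Furthermore,
\begin{equation}\label{small}
\norm{\sqrt\eps\,w_\eps}_{L^2(Q_T)}\le C,\qquad\norm{\sqrt\eps\,\nn v_\eps}_{L^2(Q_T)}\to0,\qquad\delta_\eps\norm{\D v_\eps}_{L^q(Q_T)}^q\le C .
\end{equation}

Let $\phi\in\Vl$ and $0\le t_1<t_2\le T$. Testing \eqref{EL1} with $\rho\phi$, where $\rho$ is given by \eqref{rho}, and using \eqref{bil}, \eqref{K2}, and \eqref{apr}, we obtain
\begin{equation}\label{mom}
\begin{aligned}
(v_\eps(t_2)-v_\eps(t_1),\phi)&+\int_{t_1}^{t_2}b(v_\eps,\phi)\\
&+\int_0^\infty\omega\big(\scal{\Psi'(v_\eps),\phi}-(f_\eps,\phi)\big)=o(1),
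\end{aligned}
\end{equation}
uniformly in $t_1,t_2$.

Since $\omega\le\omega_T$ and $\int\omega=t_2-t_1$, H\"older's inequality bounds the last integral by $C(t_2-t_1)^{1/q}$. The first integral is also bounded by a constant times a positive power of $t_2-t_1$. For its bulk part this follows from $2m'<r_*$. For its boundary part it follows from \eqref{tr} and $r'<r_*$, which holds whenever $\Gf\neq\emptyset$. So the functions $(u_\eps(\cdot),\phi)$ are equicontinuous up to an error that vanishes with $\eps$.

Apply the Arzel\`a-Ascoli argument to an orthonormal basis $\{\phi_i\}\subset\Vl$ of $H$. We obtain $u\in C_w([0,T];H)$ with $u(0)=u_0$ and $u_\eps(t)\wc u(t)$ in $H$ for every $t$. Moreover, $u_\eps\wc u$ in $L^r(0,T;V^r)$.

The embeddings $V^r\subset H$ and $V^r\subset L^r(\partial\Omega)$ are compact. Hence for each $\eta>0$ there are $k$ and $C_\eta$ with
\[
\norm{\tilde u}_2+\norm{\tilde u}_{L^r(\partial\Omega)}\le\eta\norm{\tilde u}_{1,r}+C_\eta\sum_{i\le k}|(\tilde u,\phi_i)|\qquad\text{for all }\tilde u\in V^r .
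\]
It follows that $u_\eps\to u$ in $L^r(0,T;L^2)$ and in $L^r((0,T)\times\partial\Omega)$. By interpolation, the convergence holds in $L^a(Q_T)$ for $a<r_*$. We may also assume that $u_\eps(t)\to u(t)$ in $L^2$ for almost every $t$.

Put $v=g+u$. Then $\s(v_\eps)\to\s(v)$ in $L^{r'}((0,T)\times\Gn)$. If $\Gf\ne\emptyset$, then \eqref{tr} shows that $v_\eps\to v$ in $L^2((0,T)\times\Gf)$. Therefore
\begin{equation}\label{bconv}
b(v_\eps,\phi)\to b(v,\phi),\qquad b(u_\eps,g)\to b(u,g)\qquad\text{in }L^1(0,T).
\end{equation}

\emph{The stress.} Along a subsequence, $\Sb(\D v_\eps)\wc\bar S$ in $L^{r'}(Q_T)$. Let $\psi\in C_c^\infty(Q_T;\R^d)$ be solenoidal. Testing \eqref{EL1} with $e^{t/\eps}\psi$ gives \eqref{cc0} with
\begin{align*}
G_\eps&=-v_\eps\otimes v_\eps+\eps(w_\eps\otimes v_\eps-\vartheta\,v_\eps\otimes w_\eps)+\delta_\eps|\D v_\eps|^{q-2}\D v_\eps,\\
h_\eps&=\eps\big((\nn v_\eps)^T-\vartheta\nn v_\eps\big)w_\eps-f_\eps,\qquad\quad k_\eps=\sqrt\eps\,B(v_\eps,v_\eps).
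\end{align*}
By \eqref{small}, $h_\eps\to-f$ in $L^1(Q_T)$. Since $r_*>2$, there is $\beta>1$ with $1/\beta>1/2+1/r_*$ and $\beta\le q'$. For this $\beta$, \eqref{small} and the strong convergence of $v_\eps$ give $G_\eps\to-v\otimes v$ and $k_\eps\to0$ in $L^\beta(Q_T)$. Proposition~\ref{Pcc} now yields $\bar S=\Sb(\D v)$, and \eqref{conv} is proved.

\emph{The momentum equation.} Take $t_1=0$ and $t_2=t<T$ in \eqref{mom}. On $(0,T)$ the weight $\omega$ converges boundedly to $\one_{(0,t)}$. The contribution of $(T,\infty)$ tends to zero by H\"older's inequality, \eqref{apr}, \eqref{tail}, and $(\rm H_f)$. Together with \eqref{bconv}, this proves \eqref{weak} for $\phi\in\Vl$, for which the right-hand side is zero.

\emph{The energy inequality.} Let $t_1$ be a time at which $u_\eps(t_1)\to u(t_1)$ in $L^2$. This holds for $t_1=0$ and for almost every $t_1$. Let $t_1<t_2<T$. By \eqref{bconv}, \eqref{apr}, and the same treatment of $(T,\infty)$, the right-hand side of \eqref{Eeps} converges to the right-hand side of \eqref{EI} plus $\int_{t_1}^{t_2}\Psi(g)$.

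On the left, $\Pi_\eps$ and $\Lambda_\eps$ are nonnegative, and $\omega,\tw\to1$ uniformly on $[t',t_2]$ for each $t'\in(t_1,t_2)$. Thus
\[
\liminf_{\eps\to0_+}\int_0^\infty(\omega\Pi_\eps+\tw\Lambda_\eps)\ge\liminf_{\eps\to0_+}\int_{t'}^{t_2}\big(\scal{\Psi_\eps'(v_\eps),u_\eps}+\Psi_\eps(g)\big).
\]
The convexity of $\Psi_\eps-\Psi$ and the monotonicity of $\Psi'$ give
\[
\scal{\Psi_\eps'(v_\eps),u_\eps}+\Psi_\eps(g)\ge\scal{\Psi'(v_\eps),u}+\scal{\Psi'(v),v_\eps-v}+\Psi(g).
\]
The integral of the right-hand side over $(t',t_2)$ converges to $\int_{t'}^{t_2}(\scal{\Psi'(v),u}+\Psi(g))$. Letting $t'\downarrow t_1$ and using the weak lower semicontinuity of $\norm{u_\eps(t_2)}_2$, we obtain \eqref{EI}.

\subsection{Pressure reconstruction}

For $\phi\in\Wl$, let $\ell_t(\phi)$ denote the left-hand side of \eqref{weak}. It is continuous in $t$ and vanishes for $\phi\in\Vl$. Let $\mathcal B$ be Bogovskii's operator. It is a right inverse of the divergence which maps the mean-free functions of $L^a(\Omega)$ boundedly into $W^{1,a}_0(\Omega;\R^d)$ for every $1<a<\infty$, see \cite[Section~III.3]{Gal}.

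For mean-free $h\in L^m(\Omega)$ and $t\le T$ we have $|\ell_t(\mathcal Bh)|\le C(T)\norm h_{\bar r'}$. Hence the formula $(P(t),h)=\ell_t(\mathcal Bh)$ defines a mean-free, weakly continuous $P$ with values in $L^{\bar r}(\Omega)$.

If all the fluxes $\int_{\Gf^i}\phi\cdot\n$ of some $\phi\in\Wl$ vanish, then $\di\phi$ is mean-free and $\phi-\mathcal B\di\phi\in\Vl$. So the functional $\phi\mapsto\ell_t(\phi)-(P(t),\di\phi)$ vanishes on the common kernel of the finitely many flux functionals. It is therefore a linear combination of them. If we use only a fixed maximal linearly independent subfamily, the coefficients $C_i(t)$ are continuous. This proves \eqref{weak} and completes the proof of Theorem~\ref{Tex}.\qed

\subsection{Identification of boundary conditions}\label{sec:bc}

We finally express \eqref{weak} in the time-averaged form used in \cite{BS}. Let $r>r_1$, so that $(\nn v)v\in L^1(Q_T)$ and, for $\phi\in\Wl$,
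\[
b(v,\phi)=\int_\Omega(\nn v)v\cdot\phi-\frac12\int_{\Gf}|v|^2\phi\cdot\n .
\]
For $\eta\in C_c^1(0,T_*)$ put
\[
\T_\eta=\int_0^{T_*}\big(\Sb(\D v)\eta+P\eta'\,\I\big),\qquad c_{i,\eta}=-\int_0^{T_*}C_i\eta' .
\]
Multiply \eqref{weak} by $-\eta'$ and integrate in time. Compactly supported $\phi$ give
\[
\di\T_\eta=\int_0^{T_*}\big((\nn v)v\,\eta-v\eta'-f\eta\big)\in L^1(\Omega).
\]
Hence $\scal{\T_\eta\n,\phi}\coloneqq\int_\Omega(\T_\eta:\nn\phi+\di\T_\eta\cdot\phi)$ depends only on the trace of $\phi\in W^{1,m}$. General $\phi\in\Wl$ then give
\begin{align*}
\scal{\T_\eta\n,\phi}&=-\int_{\Gn}\Big(\int_0^{T_*}\s(v)\eta\Big)\cdot\phi\\
&\quad+\sum_{i=0}^n\int_{\Gf^i}\Big(\frac12\int_0^{T_*}|v|^2\eta+c_{i,\eta}\Big)\phi\cdot\n ,
\end{align*}
which is \eqref{nat}. If $r\le r_1$, there are no outlets, and the same identity holds with $\T_\eta$ replaced by the momentum flux $\T_\eta-\int_0^{T_*}v\otimes v\,\eta$.

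\end{document}
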